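\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\catE}{\mathcal{E}}
\newcommand{\mapS}{\mathcal{S}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\asf}{\mathbf{a}}
\newcommand{\loc}{\lozenge}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title[Small maps between Lawvere-Tierney sheaves]{Small maps between Lawvere-Tierney sheaves: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Awodey, Gambino, Lumsdaine and Warren that the sheaves for a Lawvere-Tierney coverage in a Heyting pretopos with small maps again form a Heyting pretopos with small maps. The hypotheses and the conclusion are unchanged. The proof applies the Collection axiom once and does not use the associated sheaf functor theorem. It also shows that the Representability axiom of Joyal and Moerdijk passes to sheaves.
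\end{abstract}

\maketitle

\section*{Introduction}

Algebraic Set Theory~\cite{JM} describes a universe of classes by a category~$\catE$, and singles out the sets by a family $\mapS$ of small maps. To build sheaf models of set theories in this framework, one needs to know that such pairs $(\catE,\mapS)$ are closed under the passage to sheaves. Awodey, Gambino, Lumsdaine and Warren~\cite{AGLW} proved this for an arbitrary Lawvere-Tierney coverage in a Heyting pretopos, without assuming that diagonals or the coverage are small.

Their proof has two laborious parts. One is the associated sheaf functor theorem, including left exactness, for which they appeal to the topos-theoretic argument of~\cite[\S V.3]{MM}. The other is a calculus of `local quasi-pullback' squares, which rests on a factorisation of dense monomorphisms and leads to three pasting diagrams of five or six cells each. The Collection axiom is applied five times.

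Our aim is to give a proof that needs neither part. We make two changes. First, we use Collection only to show that, if each member of a set asks for a sufficiently large subset of a class $K$, then one subset of $K$ satisfies them all (Lemma~\ref{thm:bound}). For the modality $\loc$ determined by the coverage, this gives
\[
\loc (\exists s \subseteq K)\, \Phi(s) \Rightarrow (\exists s \subseteq K)\, \loc \Phi(s)
\]
whenever $\Phi$ is monotone in the set $s$. The idempotence of closure, the sheaf property of power objects, and the Composition, Descent and Collection axioms in sheaves then take a few lines each. Secondly, we never sheafify a diagram. The squares required by Collection and Weak Representability are defined directly in sheaves, both by the same formula. For sums and quotients it is enough that each object has a dense map to a sheaf with the right kernel.

The definitions are those of~\cite{AGLW}. So are the objects $\pow_J(X)$ and $\asf(X)$, which adapt a construction of Lawvere, and the statements of their basic properties, all of which we prove here. Lemma~\ref{thm:bound} is a form of the bounded-quantifier step in the proof of $\Sigma$-reflection~\cite[\S I.4]{Barwise}. The use of Collection to extend a topology from small propositions to all formulas, and to interpret Collection itself under the resulting modality, is due to Aczel and Gambino~\cite{GA,GamHV}. Sheaves in a topos were treated by logical means by Veit~\cite{Veit}; see~\cite{Pasquali,AB} for later impredicative accounts.

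We know of no proof of the theorem in this generality other than that of~\cite{AGLW}. The closest results concern Grothendieck sites. Gambino~\cite{GamASF} constructs the associated sheaf functor, but does not treat small maps between sheaves. Van den Berg and Moerdijk~\cite{BM} show that further axioms pass to sheaves, but assume small diagonals and a presentation of the site.

\section{Small maps and the internal language}
\label{sec:small}

Let $\catE$ be a Heyting pretopos, that is, a Heyting category with disjoint finite sums in which every equivalence relation is a kernel pair. A commutative square
\begin{equation}
\label{equ:square}
\vcenter{\xymatrix{
Y \ar[r] \ar[d]_g & X \ar[d]^f \\
B \ar[r]_h & A }}
\end{equation}
is \emph{covering} if both $h$ and the induced map $Y \to B \times_A X$ are epimorphisms. We then say that $g$ \emph{covers} $f$. A \emph{family of small maps} is a family $\mapS$ of maps of $\catE$, called small, subject to the following axioms.
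\begin{enumerate}
\item[(A1)] Isomorphisms and composites of small maps are small.
\item[(A2)] Pullbacks of small maps are small.
\item[(A3)] (Descent) A map is small if its pullback along some epimorphism is.
\item[(A4)] Both $0 \to 1$ and $1+1 \to 1$ are small.
\item[(A5)] The sum $f+g$ of two small maps is small.
\item[(A6)] If $gh$ is small and $h$ is an epimorphism, then $g$ is small.
\item[(A7)] (Collection) Given a small $f : X \to A$ and an epimorphism $\pi : Z \to X$, there is a covering square~(\ref{equ:square}) in which $g$ is small and the top map factors through $\pi$.
\item[(P1)] Every $X$ has a \emph{power object} $\pow(X)$, with a relation ${\ni} \subseteq \pow(X) \times X$ that is small over $\pow(X)$, such that each $S \subseteq A \times X$ small over $A$ is the pullback of $\ni$ along a unique map $A \to \pow(X)$.
\end{enumerate}
Here `small over $A$' means that the projection to $A$ is small. Two further axioms occur in the theorem.
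\begin{enumerate}
\item[(S1)] (Exponentiability) For each small $f : X \to A$, the pullback functor $\catE/A \to \catE/X$ has a right adjoint.
\item[(S2)] (Weak Representability) There is a small map $u : E \to U$ such that every small map is covered by a pullback of $u$.
\end{enumerate}

Fix a family of small maps $\mapS$. We reason in the first-order intuitionistic internal language of $\catE$. A \emph{class} is an expression $K = \{ x : X \mid \phi \}$, where $\phi$ may contain parameters. If these range over $A$, then $K$ is a subobject of $A \times X$, and we write $K_a$ for its value at $a$. A \emph{function} between classes is a total single-valued relation given by a formula. Between objects, such relations are exactly the graphs of maps.

A \emph{set} is an element of some $\pow(X)$, and the letters $r,s,t$ always denote sets. By (P1), a set may be identified with the class of its members, and every $K_a$ is a set if $K$ is small over $A$. Thus singletons are sets by (A1), and the image of a set under a function is a set by (A2) and (A6). A formula $\Phi(s)$ is \emph{monotone} if $s \subseteq s' \land \Phi(s) \Rightarrow \Phi(s')$ is valid.

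The next lemma contains our only application of (A7).

\begin{lemma} \label{thm:bound}
Let $K \subseteq X$ be a class and let $\Phi(i,s)$ be monotone in $s$. For every set $t$,
\[
(\forall i \in t)(\exists s \subseteq K)\, \Phi(i,s) \Rightarrow (\exists s \subseteq K)(\forall i \in t)\, \Phi(i,s) \, .
\]
\end{lemma}

\begin{proof}
Let $A$ be the object of those values of the parameters, including $t$, for which the premiss holds. Of the projections
\[
\{ (a,i,s) \mid i \in t_a \land s \subseteq K_a \land \Phi_a(i,s) \} \to \{ (a,i) \mid i \in t_a \} \to A \, ,
\]
the first is an epimorphism and the second is small. So (A7) gives an epimorphism $h : B \to A$, a small map $g : Y \to B$, and a map $y \mapsto (hg(y), i_y, s_y)$ from $Y$ to the object on the left, such that each $i \in t_{h(b)}$ is $i_y$ for some $y \in g^{-1}(b)$. The composite $\{ (y,x) \mid x \in s_y \} \to Y \to B$ is small by (A1) and (A2). By (A6), the image of its domain in $B \times X$ is small over $B$. Hence $\bigcup_{g(y) = b} s_y$ is a set for every $b$. This set is contained in $K_{h(b)}$, and by monotonicity it witnesses the conclusion at $h(b)$. Since $h$ is an epimorphism, the conclusion holds on all of $A$.
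\end{proof}

\section{Coverages and sheaves}
\label{sec:sheaves}

Let $\Omega \defeq \pow(1)$, with greatest element $\top$. An element $p : \Omega$ also stands for the formula $p = \top$, so that $p \Rightarrow \phi$ is equivalent to $(\forall i \in p)\, \phi$.

\begin{definition}
A \emph{Lawvere-Tierney coverage} is a subobject $J \subseteq \Omega$ for which the following are valid, where $p, q : \Omega$.
\begin{enumerate}
\item[(C1)] $J(\top)$.
\item[(C2)] $(p \Rightarrow J(q)) \Rightarrow (J(p) \Rightarrow J(q))$.
\end{enumerate}
\end{definition}

Fix such a coverage, and for any formula $\phi$ put
\[
\loc \phi \defeq (\exists p : \Omega) \big( J(p) \land (p \Rightarrow \phi) \big) \, .
\]

\begin{proposition} \label{thm:modality}
The following are valid for all formulas $\phi, \psi$, all classes $K$ and all monotone $\Phi$.
\begin{enumerate}[(i)]
\item $\phi \Rightarrow \loc\phi$.
\item $(\phi \Rightarrow \psi) \Rightarrow (\loc\phi \Rightarrow \loc\psi)$.
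\item $\loc (\exists s \subseteq K)\, \Phi(s) \Rightarrow (\exists s \subseteq K)\, \loc\Phi(s)$.
\item $\loc\loc\phi \Rightarrow \loc\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) take $p = \top$, and for (ii) keep the same $p$. For (iii), let $p$ witness the premiss and apply Lemma~\ref{thm:bound} with $t = p$.

For (iv), note that $J$ is monotone: if $J(p)$ and $p \subseteq q$, then $p \Rightarrow J(q)$ by (C1), and so $J(q)$ by (C2). Now $\loc\phi$ says that $(\exists q \subseteq K)\, J(q)$, where $K = \{ i : 1 \mid \phi \}$. So $\loc\loc\phi$ implies $(\exists q \subseteq K)\, \loc J(q)$ by (iii), and (C2) says precisely that $\loc J(q) \Rightarrow J(q)$.
\end{proof}

A formula $\psi$ is \emph{stable} if $\loc\psi \Rightarrow \psi$ is valid. Part (ii) gives the following rule, which we invoke by the words `we may assume':
\begin{quote}
\emph{In proving a stable formula, a hypothesis $\loc\phi$ may be replaced by $\phi$.}
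\end{quote}
Every formula $\loc\phi$ is stable by (iv). By the rule, if $\psi$ and $\psi'$ are stable, then so are $\psi \land \psi'$, $(\forall x)\psi$ and $\phi \Rightarrow \psi$, for any $\phi$.

The \emph{closure} of a class $K$ is $\cl{K} \defeq \{ x \mid \loc (x \in K) \}$, and $K$ is \emph{closed} if $\cl{K} = K$. Thus $\cl{K}$ is the least closed class containing $K$. Closure commutes with pullback, since $\loc$ commutes with substitution. Inclusion in a closed class, and equality of two closed classes, are stable formulas. A map $f : X \to A$ is \emph{dense} if $(\forall a) \loc (\exists x)\, f(x) = a$ is valid, and a subobject is dense if its inclusion is.

\begin{definition} \label{def:sheaf}
An object $X$ is a \emph{sheaf} if, for every dense subobject $B \subseteq A$, each map $B \to X$ extends uniquely to $A$. A map $f : X \to A$ is \emph{locally small} if there are an epimorphism $h : B \to A$ and a dense subobject $T \subseteq B \times_A X$ that is small over $B$.
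\end{definition}

Let $\catE_J$ be the full subcategory of sheaves and $\mapS_J$ the family of locally small maps between sheaves. We can now state the result, which is~\cite[Theorem~2.7]{AGLW}.

\begin{theorem}[Awodey, Gambino, Lumsdaine, Warren] \label{thm:main}
For any Heyting pretopos $\catE$ with a family of small maps $\mapS$, and any Lawvere-Tierney coverage $J$, the category $\catE_J$ is a Heyting pretopos and $\mapS_J$ is a family of small maps in it. If $\mapS$ satisfies \textup{(S1)} and \textup{(S2)}, then so does $\mapS_J$.
\end{theorem}

The proof occupies the next three sections. Besides the internal language, it quotes only the following elementary facts~\cite[\S A1.4]{Elephant}. In a coherent category, least subobjects are initial, and the union of two disjoint subobjects is their sum. In a pretopos, the epimorphisms are the maps whose image is the whole codomain, and $f$ and $g$ are the pullbacks of $f+g$ along the two injections.

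\section{Locally small classes and their classification}
\label{sec:class}

Call a class $K$ \emph{locally small} if $(\exists s \subseteq K)\, K \subseteq \cl{s}$. Every set is locally small, and the closed locally small classes are exactly the closures of sets.

\begin{lemma} \label{thm:fibres}
A map $f : X \to A$ is locally small if and only if it is valid that every fibre $f^{-1}(a)$ is locally small.
\end{lemma}

\begin{proof}
Given $h$ and $T$ as in Definition~\ref{def:sheaf}, every $a$ has the form $h(b)$, and the set $T_b$ satisfies $T_b \subseteq f^{-1}(a) \subseteq \cl{T_b}$. Conversely, take $B = \{ (a,s) \mid s \subseteq f^{-1}(a) \subseteq \cl{s} \}$ and $T = \{ (a,s,x) : B \times X \mid x \in s \}$.
\end{proof}

We use this description from now on without comment. The next lemma takes the place of the diagrammatic arguments of~\cite[\S\S 4--5]{AGLW}.

\begin{lemma} \label{thm:local}
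Let $K$ and $L$ be classes, and let $\Phi(i,s)$ be stable and monotone in $s$.
\begin{enumerate}[(i)]
\item The formula $(\exists s \subseteq K)\, \Phi(i,s)$ is stable. In particular, `$K$ is locally small' is stable.
\item If $L$ is locally small, then
\[
(\forall i \in L)(\exists s \subseteq K)\, \Phi(i,s) \Rightarrow (\exists s \subseteq K)(\forall i \in L)\, \Phi(i,s) \, .
\]
\item If $L$ is locally small and $g : L \to K$ is a function with $K \subseteq \cl{g(L)}$, then $K$ is locally small. In particular, local smallness is invariant under bijections.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows at once from Proposition~\ref{thm:modality}(iii). For the special case, let $\Phi$ be $K \subseteq \cl{s}$.

For the other parts, take $t \subseteq L \subseteq \cl{t}$. In (ii), Lemma~\ref{thm:bound} gives $s \subseteq K$ such that the class $\{ i \mid \Phi(i,s) \}$ contains $t$. This class is closed, so it contains $L$. In (iii), $g(t)$ is a set contained in $K$. To prove that a given $x \in K$ lies in $\cl{g(t)}$, we may assume that $x = g(i)$ with $i \in L$, and then that $i \in t$, in which case it is clear.
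\end{proof}

Let $\pow_J(X)$ be the quotient of $\pow(X)$ by the equivalence relation $\cl{s} = \cl{t}$, and write $s \mapsto [s]$ for the quotient map. Define a membership relation ${\ni_J} \subseteq \pow_J(X) \times X$ by declaring the members of $[s]$ to be those of $\cl{s}$. An element $k : \pow_J(X)$ is determined by its members, and we identify it with the closed class that they form. In particular, equality on $\pow_J(X)$ is stable.

\begin{proposition} \label{thm:power}
Let $X$ be any object of $\catE$.
\begin{enumerate}[(i)]
\item Pulling back $\ni_J$ is a bijection from maps $A \to \pow_J(X)$ to closed subobjects $S \subseteq A \times X$ that are locally small over $A$.
\item $\pow_J(X)$ is a sheaf.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The fibre of $S \to A$ over $a$ is in bijection with $S_a$. So the conditions on $S$ say that each $S_a$ is closed and locally small. This means that $S_a = k$ for some $k : \pow_J(X)$, which is necessarily unique.

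(ii) Let $B \subseteq A$ be dense and let $v : B \to \pow_J(X)$. Let $S \subseteq A \times X$ be the closure of $\{ (a,x) \mid a \in B \land x \in v(a) \}$. If $a \in B$, then $S_a = v(a)$, which is locally small. By Lemma~\ref{thm:local}(i) and the density of $B$, every $S_a$ is locally small. So (i) yields a map $a \mapsto S_a$ extending $v$. Two maps that agree on $B$ agree on $A$, since equality on $\pow_J(X)$ is stable.
\end{proof}

\section{The Heyting pretopos of sheaves}
\label{sec:pretopos}

We begin with a lemma whose proof is the same as in a topos.

\begin{lemma} \label{thm:closed}
Finite limits of sheaves are sheaves. The subsheaves of a sheaf are exactly its closed subobjects. Equality on a sheaf is stable.
\end{lemma}

\begin{proof}
The first claim holds because hom-functors preserve limits. Let $X$ be a sheaf and $S \subseteq X$. Suppose that $S$ is closed and that $B \subseteq A$ is dense. A map $B \to S$ has a unique extension $A \to X$. The preimage of $S$ under this extension is closed and contains $B$, so it is $A$. Hence $S$ is a sheaf. Conversely, if $S$ is a sheaf, its identity extends to a map $\cl{S} \to S$. The composite $\cl{S} \to S \subseteq X$ agrees with the inclusion of $\cl{S}$ on the dense subobject $S$, hence everywhere, so $\cl{S} = S$. The last claim is the case of the diagonal $X \subseteq X \times X$.
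\end{proof}

All that we need of sheafification is the following.

\begin{lemma} \label{thm:eta}
Every object $X$ has a dense map $\eta : X \to \asf(X)$ to a sheaf such that $\eta(x) = \eta(y) \Leftrightarrow \loc (x = y)$.
\end{lemma}

\begin{proof}
Put $\eta(x) \defeq [\{ x \}]$, and let $\asf(X)$ be the closure of the image of $\eta$ in $\pow_J(X)$. It is a sheaf by Proposition~\ref{thm:power} and Lemma~\ref{thm:closed}. If $\eta(x) = \eta(y)$, then $x \in \cl{\{y\}}$, that is, $\loc(x = y)$. The converse holds because $\eta(x) = \eta(y)$ is stable.
\end{proof}

\begin{proposition} \label{thm:pretopos}
$\catE_J$ is a Heyting pretopos whose epimorphisms are the dense maps between sheaves.
\end{proposition}

\begin{proof}
By Lemma~\ref{thm:closed}, finite limits in $\catE_J$ are computed in $\catE$, and subobjects in $\catE_J$ are closed subobjects. Images and finite unions in $\catE_J$ therefore exist, as the closures of those in $\catE$. They are preserved by pullback because closure is. The functors $\forall_f$ of $\catE$ preserve closed subobjects, so they restrict to right adjoints of pullback in $\catE_J$. Thus $\catE_J$ is a Heyting category, in which the image of a map is its whole codomain exactly when the map is dense.

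An equivalence relation $R$ on $X$ in $\catE_J$ is a closed equivalence relation in $\catE$. By Lemma~\ref{thm:eta}, the kernel pair of $X \to X/R \to \asf(X/R)$ is $\cl{R} = R$.

Finally, let $X+Y$ be the sum in $\catE$ of two sheaves, and consider the maps $X \to \asf(X+Y) \leftarrow Y$. They are monic, by Lemma~\ref{thm:eta} and the stability of equality on $X$ and $Y$. A point in both images satisfies $\loc\bot$, so their intersection is the least closed subobject. Their union in $\catE_J$ is all of $\asf(X+Y)$, since $\eta$ is dense. They therefore form a disjoint sum in $\catE_J$.
\end{proof}

\section{The axioms for small maps in sheaves}
\label{sec:axioms}

Axioms (A7) and (S2) both ask for a covering square. We obtain the two squares from one construction.

\begin{lemma} \label{thm:cover}
Let $\pi : Z \to X$ and $f : X \to A$ be maps of sheaves, and let $C \subseteq \pow_J(Z)$ be closed. Suppose it is valid that for every $a : A$ there is a set $s \subseteq Z$ with $[s] \in C$ and $\cl{\pi(s)} = f^{-1}(a)$. Put
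\begin{align*}
B & \defeq \{ (a,k) : A \times C \mid \cl{\pi(k)} = f^{-1}(a) \} \, , \\
Y & \defeq \{ (a,k,z) : B \times Z \mid z \in k \} \, .
\end{align*}
Then the projections $g : Y \to B$ and $h : B \to A$, together with the map $(a,k,z) \mapsto \pi(z)$, form a covering square~\textup{(\ref{equ:square})} in $\catE_J$, and $g$ is locally small.
\end{lemma}

\begin{proof}
The class $f^{-1}(a)$ is closed, since $A$ is a sheaf. So $B$ and $Y$ are defined by stable formulas, and are sheaves by Lemma~\ref{thm:closed}. The map $g$ is locally small by Proposition~\ref{thm:power}(i). For $(a,k) : B$ we have $\pi(k) \subseteq f^{-1}(a) \subseteq \cl{\pi(k)}$. The first inclusion says that the square commutes, and the second that $Y \to B \times_A X$ is dense. Finally, given $a$, take $s$ as in the hypothesis. Since $\pi(s) \subseteq \pi(\cl{s}) \subseteq \cl{\pi(s)}$, the pair $(a,[s])$ lies in $B$. Hence $h$ is an epimorphism.
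\end{proof}

\begin{proposition} \label{thm:axioms}
$\mapS_J$ satisfies \textup{(A1)--(A7)} and \textup{(P1)} in $\catE_J$.
\end{proposition}

\begin{proof}
(A1) The fibres of an isomorphism are singletons. Let $g : Y \to X$ and $f : X \to A$ be locally small, and let $a : A$. Apply Lemma~\ref{thm:local}(ii) with $L = f^{-1}(a)$, with $K = (fg)^{-1}(a)$, and with $g^{-1}(x) \subseteq \cl{s}$ as $\Phi(x,s)$. The premiss holds because $g$ is locally small, and the conclusion says that $K$ is locally small.

(A2), (A3) If~(\ref{equ:square}) is a pullback, then $g^{-1}(b)$ is in bijection with $f^{-1}(h(b))$, so one is locally small if and only if the other is. This gives (A2). It also gives (A3): if $h$ is dense then, in proving that $f^{-1}(a)$ is locally small, we may assume that $a = h(b)$, by Lemma~\ref{thm:local}(i).

(A4) The initial sheaf $\cl{0} \subseteq 1$ and the sum $\asf(1+1)$ receive dense maps from the sets $0$ and $1+1$. Apply Lemma~\ref{thm:local}(iii).

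(A5) Consider the fibre over a point $c$ of the sum of $f$ and $g$ in $\catE_J$. By Lemma~\ref{thm:local}(i), we may assume that $c$ lies in one of the two summands. The fibre is then in bijection with a fibre of $f$ or of $g$.

(A6) If $h$ is dense, then Lemma~\ref{thm:local}(iii) applies to its restriction $(gh)^{-1}(a) \to g^{-1}(a)$.

(A7) Let $f : X \to A$ be locally small and $\pi : Z \to X$ dense. Given $a$, let $K = (f\pi)^{-1}(a)$ and let $\Phi(x,s)$ be $x \in \cl{\pi(s)}$. For each $x \in f^{-1}(a)$ we have $(\exists s \subseteq K)\, \Phi(x,s)$: by Lemma~\ref{thm:local}(i) we may assume that $x = \pi(z)$, and then $s = \{ z \}$ will do. Lemma~\ref{thm:local}(ii) now gives a set $s$ with $\pi(s) \subseteq f^{-1}(a) \subseteq \cl{\pi(s)}$. Since $f^{-1}(a)$ is closed, Lemma~\ref{thm:cover} applies with $C = \pow_J(Z)$.

(P1) This is Proposition~\ref{thm:power}, since subobjects in $\catE_J$ are closed subobjects.
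\end{proof}

For the two remaining axioms we use power objects in familiar ways: to build dependent products, as in~\cite{ABSS}, and to obtain a representing map from a membership relation, as in~\cite{Simpson}.

\begin{proposition} \label{thm:rep}
$\mapS_J$ satisfies \textup{(S1)}. It satisfies \textup{(S2)} if $\mapS$ does.
\end{proposition}

\begin{proof}
Axiom (S1) holds for every family of small maps, and so for $\mapS_J$. Indeed, given a small $f : X \to A$ and any $\pi : Z \to X$, put
\[
\Pi \defeq \{ (a,s) : A \times \pow(Z) \mid \pi \text{ maps } s \text{ bijectively onto } f^{-1}(a) \} \, .
\]
By (P1), a map $B \to \Pi$ over $A$ is a subobject of $B \times Z$, small over $B$, that $1 \times \pi$ maps isomorphically onto $B \times_A X$. The smallness condition is redundant by (A1) and (A2). So these subobjects correspond, naturally in $B$, to maps $B \times_A X \to Z$ over $X$.

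Now let $u : E \to U$ be as in (S2) for $\mapS$. We first observe that every set $t \subseteq X$ is the range of a single-valued set $r \subseteq E \times X$. For (S2), applied to ${\ni} \to \pow(X)$, gives an epimorphism $d \mapsto t_d$ onto $\pow(X)$, and for each $d$ a function from a fibre of $u$ onto $t_d$. The graph of this function is an image of that fibre, so it is a set.

We claim that the locally small map $u_J : {\ni_J} \to \pow_J(\asf(E))$ satisfies (S2) in $\catE_J$. Let $f : X \to A$ be in $\mapS_J$. Let $\pi$ be the projection of $Z = \asf(E) \times X$ to $X$, and let $C \subseteq \pow_J(Z)$ consist of those $k$ that are single-valued:
\[
(\forall v, x, x') \big( (v,x) \in k \land (v,x') \in k \Rightarrow x = x' \big) \, .
\]
This formula is stable, so $C$ is closed. Given $a$, take $t$ with $\cl{t} = f^{-1}(a)$, take $r$ as above, and put $s = (\eta \times 1)(r)$. Then $\pi(s) = t$. To see that $[s] \in C$, let $(v,x)$ and $(v,x')$ lie in $\cl{s}$. In proving $x = x'$, we may assume that $v = \eta(e) = \eta(e')$ with $(e,x), (e',x') \in r$. By Lemma~\ref{thm:eta} we may further assume that $e = e'$, and then $x = x'$ because $r$ is single-valued.

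So Lemma~\ref{thm:cover} gives a locally small map $g : Y \to B$ covering $f$. By the definition of $C$, the projection $Y \to B \times \asf(E)$ is monic. Hence $g$ is a pullback of $u_J$, by (P1) in $\catE_J$.
\end{proof}

Propositions~\ref{thm:pretopos}, \ref{thm:axioms} and~\ref{thm:rep} together prove Theorem~\ref{thm:main}. We end with two by-products.

\begin{remark}
The Representability axiom of~\cite{JM} is (S2) with the covering square required to be a pullback. The discussion after~\cite[Theorem~2.7]{AGLW} suggests that its preservation needs further axioms, but the proof above gives it as well. Under this axiom the relation $r$ can be taken to be injective. Add injectivity, which is a stable condition, to the definition of $C$. We still have $[s] \in C$: to prove $v = v'$ from $(v,x), (v',x) \in \cl{s}$, we may assume that both pairs lie in $s$, and then use the injectivity of $r$. The epimorphism $Y \to B \times_A X$ of $\catE_J$ is now monic, hence invertible.
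\end{remark}

\begin{remark}
The associated sheaf functor theorem, which we did not use, is easily recovered. Call a dense map $e : X \to X'$ a \emph{local bijection} if $e(x) = e(y) \Rightarrow \loc(x = y)$. A map from $X$ to a sheaf is then constant on the fibres of $e$, by stability of equality. So it factors uniquely through the image of $e$, and extends uniquely to $X'$. Thus a local bijection into a sheaf, such as $\eta$, is a reflection into $\catE_J$. For left exactness, note that $1$ is a sheaf and that $X \times_A Y \to \asf(X) \times_{\asf(A)} \asf(Y)$ is a local bijection. The condition on its kernel holds componentwise. For density, we may assume that a given point is $(\eta(x), \eta(y))$ and then, by Lemma~\ref{thm:eta}, that $x$ and $y$ have the same image in $A$.
\end{remark}

\end{document}
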